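\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\defi}[1]{\textsf{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}

\newtheorem*{thmI}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof that local-global divisibility fails in the cohomology of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
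Creutz proved that for $p\in\{2,3\}$ and $n\ge 2$ the local-global principle for divisibility by $p^n$ can fail both in the Mordell-Weil group and in the Weil-Ch\^atelet group of an elliptic curve over $\Q$. We give a short proof which uses a single curve for each prime. It requires no descent, no information about Tate-Shafarevich groups of elliptic curves, and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ and let $N$ be a positive integer. Call a class in $\HH^r(\Q,E)$ \defi{locally divisible by $N$} if its restriction lies in $N\HH^r(\Q_v,E)$ for every place $v$ of $\Q$. The \defi{local-global principle for divisibility by $N$} is the assertion that all such classes lie in $N\HH^r(\Q,E)$. For $r=0$ this is a question about rational points, modelled on the Grunwald-Wang theorem. For $r=1$ it is a question about torsors, which has its origin in a problem of Cassels \cite[Problem 1.3]{Cas}.

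The principle holds when $N$ is a prime or a power of a prime $p\ge 5$; see the survey \cite{DP} for references. Dvornicich and Zannier \cite{DZ} found counterexamples with $r=0$ and $N=4$, and Creutz \cite{Cre13} found one with $r=1$ and $N=2^n$, $n\ge2$. The main theorem of \cite{Cre16} states that counterexamples exist for both values of $r$ and for all $N=2^n$ and $N=3^n$ with $n\ge 2$. Later Lawson and Wuthrich \cite{LW} gave a small example with $r=0$ and $N=9$ in which local divisibility holds at almost all primes. Creutz and Lu \cite[\S4.1]{CL} explained the known examples for $N=9$ in terms of the mod $9$ Galois representation, again allowing finitely many exceptional places.

The purpose of this note is to give a simpler proof of Creutz's theorem, in the following form. No places are excluded.

\begin{thmI}
Consider the elliptic curves
\[
E_2: y^2=17(x^3+x)\qquad\text{and}\qquad E_3: y^2+17y=x^3 .
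\]
For each $p\in\{2,3\}$, each $n\ge 2$ and each $r\in\{0,1\}$, the group $\HH^r(\Q,E_p)$ contains a class that is locally divisible by $p^n$ and is not divisible by $p^n$.
\end{thmI}

The proof in \cite{Cre16} uses different curves for the four pairs $(p,r)$. For $r=1$ it relies on a criterion obtained from the Cassels-Tate pairing \cite[Theorem 3]{Cre13}, and to apply this one must control the Mordell-Weil group and the $p$-primary part of the Tate-Shafarevich group. For $p=3$ that information is taken from Selmer's descents \cite{Sel}. We replace all of this by Proposition~\ref{prop:0to1}, which shows directly from Poitou-Tate duality that our counterexamples for $r=0$ are also counterexamples for $r=1$.

For $r=0$ we keep the idea, found in \cite{DZ} and \cite[Lemma 2.3]{Cre16}, of using a point that is everywhere locally divisible by $p$ up to $p$-torsion. When $p=3$, Creutz verifies this with explicit $3$-coverings and five local cases, using points found by computer. Here we write $E_3$ so that translation by a point of order $3$ permutes the coordinates. The verification then takes three points, each of which is essentially the list of roots of a cubic polynomial. The use of the cubic subfield of $\Q(\zeta_9)$ follows the example of Lawson and Wuthrich, whose curve is a cubic twist of $E_3$.

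\subsection*{Notation}
We write $G_\Q=\Gal(\overline{\Q}/\Q)$, and $v$ always ranges over all places of $\Q$, including the real one. For a finite $G_\Q$-module $A$, we denote by $A^\vee$ its Cartier dual and by $\Sha^r(A)$ the group of classes in $\HH^r(\Q,A)$ that become trivial over every $\Q_v$.

\section{Two criteria for failure of the local-global principle}

Let $E$ be an elliptic curve over $\Q$. For $K=\Q$ or $\Q_v$ there is an exact Kummer sequence
\begin{equation}\label{eq:kummer}
\HH^r(K,E)\xrightarrow{\ N\ }\HH^r(K,E)\xrightarrow{\ \delta\ }\HH^{r+1}(K,E[N])\longrightarrow\HH^{r+1}(K,E).
\end{equation}
So the local-global principle for divisibility by $N$ fails in $\HH^r(\Q,E)$ exactly when the image of $\delta$ contains a nonzero element of $\Sha^{r+1}(E[N])$.

We will use Poitou-Tate duality in the following form: for a finite $G_\Q$-module $A$ there is a perfect pairing of finite groups $\Sha^2(A)\times\Sha^1(A^\vee)\to\Q/\Z$, functorial in $A$ (\cite[Theorem 3.1]{Tate}, \cite[Theorem I.4.10]{Mil}). The Weil pairing identifies $E[N]^\vee$ with $E[N]$, and under these identifications the dual of the inclusion $E[N]\subset E[mN]$ is the multiplication map $m:E[mN]\to E[N]$ \cite[Proposition III.8.1]{Sil}.

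\begin{Proposition}\label{prop:0to1}
Let $N$ be a power of a prime $p$. Suppose that $E$ has good reduction at a prime $q\ne p$ and that $\#E(\F_q)=q+1$. If the local-global principle for divisibility by $N$ fails in $E(\Q)$, then it fails in $\HH^1(\Q,E)$.
\end{Proposition}

\begin{proof}
By hypothesis $\Sha^1(E[N])\ne0$, so $\Sha^2(E[N])\neq0$ by duality. By \eqref{eq:kummer} it is enough to show that $\Sha^2(E[N])$ maps to zero in $\HH^2(\Q,E)$. Let $m$ be the largest power of $p$ dividing $q+1$. We will show that already $\Sha^2(E[N])\to\Sha^2(E[mN])$ is zero or, dually, that
\[
m_*:\Sha^1(E[mN])\longrightarrow\Sha^1(E[N])
\]
is zero.

A Frobenius element at $q$ has characteristic polynomial $t^2+q$ on the $p$-adic Tate module, so its square $h\in G_\Q$ acts on $E[mN]$ as the scalar $-q$. Let $f$ be a cocycle representing a class in $\Sha^1(E[mN])$. By Chebotarev's theorem every cyclic subgroup of a finite quotient of $G_\Q$ is a decomposition group, and hence $f(g)\in(g-1)E[mN]$ for all $g\in G_\Q$. Thus after subtracting a coboundary we may assume $f(h)=0$. It also follows that $f$ vanishes on the kernel of the action on $E[mN]$, so that $f(g)$ depends only on how $g$ acts on $E[mN]$. As $gh$ and $hg$ act in the same way,
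\[
f(g)=f(g)+gf(h)=f(gh)=f(hg)=f(h)+hf(g)=-qf(g).
\]
Since $f(g)$ has $p$-power order, this gives $mf(g)=0$ for all $g$.
\end{proof}

\begin{Remark}
The proposition can also be deduced from the known vanishing of the locally trivial part of $\HH^2(\Q,E)$ (see \cite[I.6]{Mil}); the hypothesis at $q$ serves only to allow the short proof above. The use of a homothety to annihilate cohomology is classical, and is often called Sah's lemma; compare \cite{Ser} and \cite[\S2]{LW}.
\end{Remark}

It remains to find counterexamples with $r=0$, and for this no cohomology is needed. Let $F\subset\R$ be a cyclic extension of $\Q$ of prime degree $p$, with Galois group generated by $\sigma$. If $v$ does not split in $F$, then $F_v=F\otimes\Q_v$ is a field and $\sigma$ generates $\Gal(F_v/\Q_v)$. The following lemma is a variant of \cite[Lemma 2.3]{Cre16}.

\begin{Lemma}\label{lem:points}
Let $T\in E(\Q)$ have order $p$, and let $Q\in E(F)$ satisfy $\sigma Q=Q+T$. Assume that
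\begin{enumerate}
\item\label{it:local} for each $v$ that does not split in $F$, some $X\in E(F_v)[p^2]$ satisfies $\sigma X=X+T$; and
\item\label{it:real} $E(\R)$ is connected and contains a point $S$ of order $p^2$ that is not defined over $F$.
\end{enumerate}
Then for every $n\ge2$ the point $p^nQ$ lies in $E(\Q)$, is locally divisible by $p^n$, and is not divisible by $p^n$ in $E(\Q)$.
\end{Lemma}

\begin{proof}
Since $pT=0$, the point $p^nQ$ is fixed by $\sigma$. If $v$ splits in $F$, then $F$ embeds in $\Q_v$ and $Q\in E(\Q_v)$. Otherwise take $X$ as in \eqref{it:local}. Then $Q-X\in E(\Q_v)$ and $p^n(Q-X)=p^nQ$. This proves local divisibility.

Suppose $p^nQ=p^nR$ with $R\in E(\Q)$. The point $Q-R\in E(F)$ has $p$-power order, and it is not in $\langle T\rangle$ because $\sigma$ moves it. The finite $p$-subgroups of $E(\R)\simeq\R/\Z$ form a chain, beginning with $0\subset\langle T\rangle\subset\langle S\rangle$. So $S$ is a multiple of $Q-R$, which contradicts $S\notin E(F)$.
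\end{proof}

\section{The example for $p=2$}

\begin{Proposition}\label{prop:two}
For every $n\ge2$ the local-global principle for divisibility by $2^n$ fails in $E_2(\Q)$ and in $\HH^1(\Q,E_2)$.
\end{Proposition}

\begin{proof}
The reduction of $E_2$ modulo $3$ is nonsingular and has $4$ points. By Proposition~\ref{prop:0to1} it therefore suffices to verify the hypotheses of Lemma~\ref{lem:points}. Take $F=\Q(\sqrt2)$ and $T=(0,0)$. For $x\ne0$ write $[x,w]$ for the point $(x,xw)$. The equation of $E_2$ becomes $w^2=17(x+x^{-1})$, and the usual addition formulas read
\[
[x,w]+T=[x^{-1},-w],\qquad x\bigl(2[x,w]\bigr)=\frac{(x-x^{-1})^2}{4(x+x^{-1})}.
\]
Whenever $c^2=17$ and $i^2=-1$, the curve contains the points
\[
Q=[17+12\sqrt2,\,17\sqrt2],\quad S=[1,\,c\sqrt2],\quad U=[i,\,0],\quad W=[i(1+\sqrt2),\,(1+i)c],
\]
because the inverses of $17+12\sqrt2$ and $i(1+\sqrt2)$ are $17-12\sqrt2$ and $i(1-\sqrt2)$. The formulas give $\sigma Q=Q+T$, $2S=T$ and $2W=U$, and clearly $2U=0$.

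Suppose $v$ does not split in $F$. Then $v$ is finite, and $v\ne17$ since $2\equiv6^2\pmod{17}$. If $17$ is a square in $\Q_v$, choose $c\in\Q_v$; then $\sigma S=S+T$. This covers $v=2$. Otherwise $v\nmid34$ and $F_v$ is the unramified quadratic extension of $\Q_v$, so it contains $i$ and $c$, and $\sigma c=-c$. If $\sigma i=-i$ then $\sigma U=U+T$, and if $\sigma i=i$ then $\sigma W=W+T$. This proves \eqref{it:local}.

Finally, $E_2(\R)$ is connected since $x^3+x$ has only one real root, and for $c=\sqrt{17}$ the point $S$ is real, has order $4$, and is not defined over $F$. This proves \eqref{it:real}.
\end{proof}

\section{The example for $p=3$}

We use the model of $E_3$ given by the projective closure of the affine plane cubic
\[
x_1+x_2+x_3=0,\qquad x_1x_2x_3=17 .
\]
The projective linear substitution $x=-17/x_3$, $y=17x_1/x_3$ identifies this with $y^2+17y=x^3$. In particular the three points in which a line meets the cubic sum to zero. The cyclic shift of the coordinates is an automorphism of order $3$. It has no fixed point, since $(0,0,0)$ is not on the curve and the three points at infinity are permuted cyclically. It is therefore a translation: there is a point $T\in E_3(\Q)$ of order $3$ such that
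\begin{equation}\label{eq:shift}
(x_1,x_2,x_3)+T=(x_2,x_3,x_1).
\end{equation}

Let $F=\Q(\cos(\pi/9))$, the cubic subfield of $\Q(\zeta_9)$. It is the splitting field of $t^3-3t-1$, whose roots $\alpha_1,\alpha_2,\alpha_3$ have sum $0$ and product $1$. Put
\[
u=\alpha_1^2\alpha_2+\alpha_2^2\alpha_3+\alpha_3^2\alpha_1,\qquad u'=\alpha_1\alpha_2^2+\alpha_2\alpha_3^2+\alpha_3\alpha_1^2 .
\]
Then $u+u'=-3$, and $(u-u')^2$ is the discriminant $81$. So we may number the roots so that $u=3$ and $u'=-6$. Let $\sigma$ be the automorphism $\alpha_1\mapsto\alpha_2\mapsto\alpha_3\mapsto\alpha_1$.

\begin{Lemma}\label{lem:three}
Let $c$ be a cube root of $17$ and $\zeta$ a primitive cube root of unity. The points
\[
Q=(\alpha_2-2\alpha_1,\ \alpha_3-2\alpha_2,\ \alpha_1-2\alpha_3),\quad S=(c\alpha_1,c\alpha_2,c\alpha_3),\quad U=(c,c\zeta,c\zeta^2)
\]
lie on $E_3$. Moreover $S$ has order $9$ and $U$ has order $3$.
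\end{Lemma}

\begin{proof}
In each case the coordinates sum to $0$. Their product is $1-2u'+4u-8=17$ for $Q$, and $c^3=17$ for $S$ and $U$. The tangent line at $S$ is $x_1/\alpha_1+x_2/\alpha_2+x_3/\alpha_3=3c$. It passes through $S+T$, because
\[
\alpha_2/\alpha_1+\alpha_3/\alpha_2+\alpha_1/\alpha_3=u=3 .
\]
Hence $3S+T=0$. By \eqref{eq:shift} the three distinct points $U$, $U+T$ and $U+2T$ lie on a line through $(0,0,0)$, so their sum $3U$ is zero.
\end{proof}

\begin{Proposition}\label{prop:three}
For every $n\ge2$ the local-global principle for divisibility by $3^n$ fails in $E_3(\Q)$ and in $\HH^1(\Q,E_3)$.
\end{Proposition}

\begin{proof}
Modulo $2$ the curve reduces to $y^2+y=x^3$, which is nonsingular and has $3$ points. By Proposition~\ref{prop:0to1} it again suffices to verify the hypotheses of Lemma~\ref{lem:points}. We use the points of Lemma~\ref{lem:three}. By \eqref{eq:shift} we have $\sigma Q=Q+T$.

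Suppose $v$ does not split in $F$. Then $v$ is finite, and $v\ne17$ since $17\equiv-1\pmod 9$. If $17$ is a cube in $\Q_v$, choose $c\in\Q_v$; then $\sigma S=S+T$. This covers $v\equiv2\pmod3$, and it covers $v=3$, again because $17\equiv-1\pmod9$. Otherwise $v\equiv1\pmod3$, and both $F_v$ and $\Q_v(c)$ are the unramified cubic extension of $\Q_v$. Then $\zeta=\sigma(c)/c$ is a primitive cube root of unity in $\Q_v$, and with this choice $\sigma U=U+T$. This proves \eqref{it:local}.

Finally, $E_3(\R)$ is connected since $4x^3+17^2$ has only one real root. For real $c$ the point $S$ is real and has order $9$. It is not defined over $F$, as $\Q(c)$ is not Galois over $\Q$. This proves \eqref{it:real}.
\end{proof}

Propositions~\ref{prop:two} and~\ref{prop:three} together prove the theorem.

\begin{Remark}
The torsors obtained here are locally divisible, which is what the main theorem of \cite{Cre16} asserts. The particular examples in \cite{Cre13} and \cite{Cre16} have the further property of being locally trivial. We make no such claim for $E_2$ and $E_3$.
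\end{Remark}

\end{document}
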